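# Workload Re-Embedding with Little Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $n=k\ell$ vertices is stored on $\ell$ servers of capacity $(1+\varepsilon)k$. Edges arrive online, every connected component must be kept on one server, and the goal is to move few vertices. Henzinger, Neumann and Schmid gave an $O((\ell\log\ell\log n)/\varepsilon)$-competitive algorithm. Later work found the optimal ratios for constant $\varepsilon$, with constants exponential in $1/\varepsilon$. We study how the ratio depends on $\varepsilon$. We give a deterministic algorithm with ratio
$$O\Big(\ell\log k+\frac{\ell}{\varepsilon}\sqrt{h\log h}\Big),\qquad h=\log(\lfloor\varepsilon k\rfloor+4),$$
and prove that this is optimal for every fixed number of servers and all $1/k\le\varepsilon\le1/64$. We also give a randomized algorithm with ratio $O(\varepsilon^{-1}\log^6n)$ for any number of servers, and prove that this exponent of $\varepsilon$ is optimal.

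## 1 Introduction

Applications that span many servers spend much of their time communicating. A system that can migrate processes may cut this traffic by placing communication partners on the same server. Migrations are expensive themselves, and the communication pattern becomes visible only gradually, so the system faces an online problem. Spare capacity makes this problem easier, but spare capacity is idle hardware. We ask how many migrations one must accept when there is little of it.

Henzinger, Neumann and Schmid [12] formalized the task as learning a partition of $n=k\ell$ vertices on $\ell$ servers of capacity $(1+\varepsilon)k$. Their main theorem gives the ratio $O((\ell\log\ell\log n)/\varepsilon)$. Even for two servers they left a gap, between $O((\log n)/\varepsilon)$ and $\Omega(\log n+1/\varepsilon)$.

The two ends of the range of $\varepsilon$ have since been studied closely. Without augmentation, the deterministic ratio is $\Theta(k\ell)$ [14]. For small constant $\varepsilon$, Henzinger, Neumann, Räcke and Schmid [11] proved that it is $\Theta(\ell\log k)$, and that the randomized ratio is $\Theta(\log\ell+\log k)$. Their upper bounds depend exponentially on $1/\varepsilon$, and they asked for a polynomial dependence.

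### 1.1 Our Contributions

Let $0\le\varepsilon\le1/2$ and put
$$K=\lfloor\varepsilon k\rfloor,\qquad g=\frac{k}{K+1}=\Theta(\min\{k,1/\varepsilon\}),\qquad h=\log(K+4),\qquad\Lambda=\sqrt{h\log h}.$$
We prove the following bounds on the competitive ratio. All hidden constants are absolute, and the lower bounds assume $g\ge32$.

| | Upper bound | Lower bound |
|---|---|---|
| Deterministic | $O(\ell\log k+\ell g\Lambda)$, Theorem 3 | $\Omega(\ell\log k+\ell g+g\Lambda)$, Theorem 11 |
| Randomized | $O(g\log^6n)$, Theorem 6 | $\min\{\ell,g\}^{1-o(1)}$, Theorem 14 |

The deterministic upper bound implies those of [11, 12, 14] quoted above. It is optimal if $\ell=O(1)$, if $g=O(\sqrt{\log k/\log\log k})$, or if $K=O(1)$. In particular, the ratio for two servers is
$$\Theta\big(\log k+g\sqrt{h\log h}\big),$$
so neither bound of [12] is tight in general.

The randomized bound replaces the exponential dependence on $1/\varepsilon$ by a linear one. Taking $\ell=k=1/\varepsilon$ in the lower bound shows that no ratio $\varepsilon^{-c}\operatorname{polylog}n$ with $c<1$ is possible.

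These results do not close every gap. For unbounded $\ell$, the deterministic bounds may differ by a factor $O(\min\{\ell,\Lambda\})$. The randomized bound has $\log^6n$ where [11] has $\log n$, so [11] remains better for constant $\varepsilon$. Our algorithms are centralized and may take exponential time.

### 1.2 Organization

Section 2 defines the model and two tools. Sections 3 and 4 present the deterministic and the randomized algorithm, and Section 5 the lower bounds. Section 6 treats arbitrary request sequences. Sections 7 and 8 discuss related work and open problems.

## 2 Model

There are $\ell\ge2$ servers, and each initially stores $k\ge2$ vertices. The *color* of a vertex is its initial server. An adversary reveals the edges of a graph whose connected components have exactly $k$ vertices each. The components of the revealed edges are called *pieces*. The input is thus a sequence of *merges*, which we always write as $r=p\cup q$ with $|p|\le|q|$.

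After each merge, the algorithm must store every piece on a single server, with at most $k+K$ vertices per server. Its cost is the number of vertex moves. This is the formulation of [11]. In [12] an algorithm may also split a piece and pay for communication. Upper bounds carry over to that setting by [12, Lemma 1], and lower bounds carry over by repeating the revealed edges [12, Section 6.1].

An assignment is *perfect* at time $t$ if it keeps the current pieces together and puts exactly $k$ vertices on each server. Let $\Delta_t$ be the least number of vertices that such an assignment stores away from their color. This number never decreases, and its final value $\Delta$ is the offline optimum. An algorithm is $c$-competitive if its expected cost is at most $c\Delta$. Randomized algorithms face an oblivious adversary.

Every merge sequence that admits a perfect assignment can be completed to a legal input without increasing $\Delta_t$. We write $\log$ for $\log_2$. Symbols introduced in later sections are local to their section or proof.

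**Homes.** We use a variant of the majority voting of [12]. The *locations* are the $\ell$ servers and one *auxiliary* location for each vertex. Every piece has a location as its *home*, and the home of a singleton is its color.

The *rank* of $p$ is $\lfloor\log|p|\rfloor$. If $r=p\cup q$ has the rank of $q$, it inherits the home of $q$. Otherwise we vote. If more than half of $r$ has one color, that server is its home. If not, its home is the auxiliary location of the first vertex of $r$ in a fixed order.

We split each merge into *events*. First, each of $p,q$ whose home differs from that of $r$ is *transferred* there. Then the two are *joined*.

**Lemma 1.** *Let $\pi$ be a perfect assignment attaining $\Delta_t$. Call a piece created up to time $t$* stray *if its home at creation is not its server under $\pi$.*

1. *More than a quarter of any piece created with home server $s$ has color $s$. At most $4k$ vertices ever have a given home.*
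2. *The stray pieces cover at most $4\Delta_t$ vertices. Hence at most $5\Delta_t$ vertices have a home different from their color.*
3. *Each vertex is transferred at most $\log k$ times. The transfers up to time $t$ have total size at most $4\Delta_t\log k$.*

*Proof.* Every piece $r$ contains a piece $r_0$ of the same rank and home that is a singleton or had a vote. We have $|r_0|>|r|/2$, which gives the first claim. The maximal pieces created with home $s$ are disjoint, so they cover at most $4k$ vertices. All pieces created with a given auxiliary home share a vertex, so they cover at most $k$.

If $r$ is stray, at most half of $r_0$ has color $\pi(r)$. Thus $\pi$ moves more than $|r|/4$ vertices of $r$. Summing over the maximal stray pieces gives (2).

A transferred piece has smaller rank than the resulting union. Their homes differ, so one of the two is stray. This gives (3). ∎

**Labels.** Our algorithms give each piece a *label*. The label is either a server, in which case the piece is *pinned* there, or the name of a *unit*. A labelling is *admissible* if each server labels at most $k+K/2$ vertices and each unit labels at most $K/2$. Initially the labels are the colors. We count label changes per vertex.

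**Lemma 2.** *An online sequence of admissible labellings with $C$ label changes yields an online algorithm with at most $2C$ moves.*

*Proof.* Keep each unit on one server, and move a vertex when its label changes. While some server has load above $k+K$, it holds a unit. Move this unit to a server of load below $k$. Such a move lowers $\sum_s\max\{0,\mathrm{load}(s)-k-K/2\}$ by the size of the unit, and a label change raises this sum by at most one. ∎

## 3 Deterministic Online Partition

In this section we prove the following result.

**Theorem 3.** *There is a deterministic $O(\ell\log k+\ell g\Lambda)$-competitive algorithm.*

The difficulty lies in the small pieces. An overloaded server must export some of them, and the adversary can keep merging exported pieces with pieces that stayed. Sections 3.1 and 3.2 choose the exportable pieces so that this is cheap. Section 3.3 adds the large pieces.

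Put
$$\kappa=K/8,\qquad\theta=\lfloor K/(32h)\rfloor,\qquad G=\lceil\Lambda\rceil\ge2,\qquad m=\lceil h/G\rceil.$$
Then $4m\theta\le\kappa$. In Sections 3.1 and 3.2 we assume $\theta\ge1$.

In the *bundling problem*, at most $k$ vertices are partitioned into *parts* whose sizes never exceed $\theta$. Each step merges two parts or removes some parts. We maintain disjoint named sets of parts, called *bundles*, with at most $\kappa$ vertices each. We pay one whenever a vertex enters, leaves or changes its bundle.

For $0\le j<m$, *column* $j$ consists of the parts with size in $[2^{jG},2^{(j+1)G})$. A vertex *exits* a column when its part grows out of it or is removed.

### 3.1 Bundling One Column

**Lemma 4.** *Fix a column, a number $\lambda\ge\theta$, and a time interval throughout which the column has at least $2\lambda$ vertices. Let $E$ be the number of exits in the interval, and let $\nu=\min\{1,16\lambda/\kappa\}$. Using only parts of this column, one can keep at least $\lambda$ vertices bundled at cost $O(\lambda G+E(\log G+\nu G))$.*

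*Proof.* The *height* of a vertex in column $j$ is $\log(\text{size of its part})-jG\in[0,G)$. Let $x(z)$ be the $\lceil z\rceil$-th largest height, or $0$ if there are fewer vertices. Put
$$\sigma=(\log G+\nu G)/\lambda\ge1/\lambda,\qquad y_i=2\cdot4^i\lambda.$$

*The algorithm.* We work in rounds. A round starts by choosing $i\ge0$ that minimizes $x(y_i)+\sigma y_i$. If $i\ge1$, then
$$x(y_{i-1})\ge x(y_i)+\tfrac34\sigma y_i,\tag{1}$$
and hence $y_i\le4G/(3\sigma)$. So always $y_i=O(\lambda G)$ and $i\le\log G$. It also follows that $i=0$ if $\nu=1$, and that $7y_i<\kappa$ if $\nu<1$.

Let $y=y_{\max\{i-1,0\}}$. The column has at least $y$ vertices, by assumption or by (1). Collect its largest parts in a set $S$ until $S$ has at least $y$ vertices. Then $|S|<y+\theta\le3y/2$.

During the round, every part of the column that contains a vertex of $S$ joins $S$, and exiting vertices leave $S$. Let $e$ count the exits from the column in this round. When a step makes $e\ge y/2$ or $|S|\ge7y_i$, we discard $S$ and start the next round. Until then $\lambda\le|S|<7y_i$.

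If $\nu<1$, then $S$ is a single bundle. If $\nu=1$, each part of $S$ is its own bundle, and when two of them merge the smaller adopts the bundle of the larger. Apart from these adoptions, a round costs $O(y_i)$.

*Cost of the rounds.* A round that ends with $e\ge y/2$ has $y_i\le8e$. For the other rounds we use
$$u_b=\inf_{z\ge y_b}\big(x(z)+8\sigma(z-y_b)\big),\qquad\Phi=\lambda u_0+\frac1\sigma\sum_{1\le b\le\log G}u_b.$$
The coefficients sum to at most $2\lambda$, so $0\le\Phi\le2\lambda G$. Let primes denote values at the end of a round. Heights never decrease, so $x'(z)\ge x(z+e)$. Thus $u_b'\ge u_b-8\sigma e$ for every $b$.

Suppose the round ends with $|S|\ge7y_i$. Let $\gamma=\frac34\sigma y_i$ if $i\ge1$, and $\gamma=1$ if $i=0$. We claim that $x'(z)\ge x(y_i)+\gamma$ for $z\le4y_i$. For $i\ge1$ this follows from (1). For $i=0$, let $a$ be the smallest initial part size in $S$. Since $S$ never has more than $3y_0/(2a)$ parts, fewer than $3y_0$ of its vertices lie in parts smaller than $2a$. This proves the claim.

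For $z>4y_i$, pick $y_b\in[z+e,4(z+e))$. The choice of $i$ gives $x'(z)\ge x(y_b)\ge x(y_i)-4\sigma(z+e)$. Therefore
$$x'(z)+8\sigma(z-y_i)\ge x(y_i)+8\sigma y_i-4\sigma e.$$
Since $8\sigma y_i\ge\gamma$ and $u_i\le x(y_i)$, we get $u_i'\ge u_i+\gamma-8\sigma e$.

So every round changes $\Phi$ by at least $-16\sigma\lambda e$, and these rounds gain a further $y_i/2$. Including the unfinished last round, the values $y_i$ of all rounds sum to $O(\lambda G+\sigma\lambda E)$.

*Cost of the adoptions.* Let $\nu=1$ and fix an integer $0\le b<G$. A vertex that adopts a bundle at a height in $[b,b+1)$ has height at least $b+1$ afterwards. Consider the last round containing such an adoption. At its start $x(y_0)<b+1$, so at most $y_0+E$ vertices made such an adoption earlier. The round itself adds $O(y_0)$. Summing over $b$ gives $O(G(\lambda+E))$. ∎

### 3.2 Bundling All Columns

**Proposition 5.** *For $Q\ge\kappa$, one can ensure at cost $O(Q(h+g\Lambda))$ that at all times either every part is bundled or at least $Q$ vertices are bundled.*

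*Proof.* Once at most $9Q$ vertices remain, make each part its own bundle, and let the smaller part adopt the bundle of the larger at each merge. This costs $O(Qh)$. Until then we proceed as follows.

Let $Y_j$ be $k$ minus the number of vertices in columns $0,\dots,j$, and let $Y_{-1}=k$. These numbers never decrease. For an integer $\mu$, initially $0$, define
$$\rho_j(y)=\min\{1,2^{\mu-j-y/\kappa}\},\qquad D_j=\int_{Y_j}^{Y_{j-1}}\rho_j(y)\,dy.$$
Column $j$ has at least $D_j$ vertices. While $\sum_jD_j<9Q$, we increase $\mu$ by one and call this a *tick*. Once $\mu\ge m+k/\kappa$, the sum equals the number of remaining vertices. Hence there are $O(m+g)$ ticks.

In each column we execute *runs* of Lemma 4. After every step and every tick, we stop the current run if $D_j\notin[2\lambda,8\lambda]$. If there is then no run and $D_j\ge4\theta$, we start one with $\lambda=D_j/4$. This bundles at least $(9Q-4m\theta)/8\ge Q$ vertices.

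To bound the cost, consider $\Psi=\sum_j\int_{Y_j}^k\rho_j$, which is initially at most $3\kappa$. A tick replaces $\rho_j$ by $\rho_{j-1}$. At a point $y\in[Y_j,Y_{j-1})$, the increases telescope to at most $\rho_{j-1}(y)\le2\rho_j(y)$. Thus a tick raises $\Psi$ by at most $18Q$. Writing $Y_j'$ for the value after a step, the total decrease of $\Psi$ is therefore
$$A=\sum_{\text{steps}}\sum_j\int_{Y_j}^{Y_j'}\rho_j=O(Q(m+g)).$$

Initially $\sum_jD_j\le3\kappa$. The increases of the $D_j$ total at most $9Q$ per tick and at most $A$ over all steps. Every run except the last in its column sees $D_j$ change by at least $2\lambda$. Hence the parameters $\lambda$ of all runs sum to $O(Q(m+g))$.

If $\rho_j(Y_j)<1$, then $D_j\le2\kappa\rho_j(Y_j)$. So $\rho_j(Y_j)\ge\nu/16$ throughout a run. Each exit from column $j$ increases $Y_j$ by one, and $\rho_j$ is nonincreasing. Thus the products $\nu E$ of all runs sum to at most $16A$. Finally, there are at most $mk$ exits.

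By Lemma 4 the cost is $O(QG(m+g)+mk\log G)$. The claim follows because $Gm=O(h)$, $m\log G=O(\Lambda)$ and $k=O(Qg)$. ∎

### 3.3 Assembling the Algorithm: Theorem 3

*Proof of Theorem 3.* While $\Delta_t\le K/8$, pin each piece at its home, replacing an auxiliary location by the color of its vertex. By Lemma 1 this is admissible and costs $O(\Delta\log k)$.

From then on $K+1=O(\Delta_t)$. Call a piece *small* if it has at most $\theta$ vertices, and *large* otherwise.

*Large pieces.* As in [12], a *rebalancing* pins the large pieces according to a perfect assignment attaining $\Delta_t$. We rebalance at the start of this phase. If $q$ is large, then $p\cup q$ takes the label of $q$, and the *increment* of the merge is $|p|$. If two small pieces form a large one, we pin it anywhere, and the increment is its size. When the increments since the last rebalancing would sum to more than $K/2$, we rebalance instead.

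Each server then labels at most $k+K/2$ vertices of large pieces. At most $\Delta_t+K/2\le5\Delta_t$ vertices of large pieces are pinned away from their color. So each rebalancing, together with the period after it, costs $O(\Delta)$.

To count the rebalancings, cap each increment at $K+1$ and charge it evenly to the vertices it counts. Every completed period, including its closing merge, creates charge at least $(K+1)/2$. A vertex is charged at most one when it first enters a large piece. Afterwards it is charged $\min\{1,(K+1)/|p|\}$ when it lies in the smaller piece $p$, where $|p|>\theta$ at least doubles each time. Its total charge is $O(1+\log\frac{K+1}{\theta+1})=O(\log h)$. Hence there are $O(\ell g\log h)=O(\ell g\Lambda)$ rebalancings.

*Small pieces.* These exist only if $\theta\ge1$. Let $Q$ be the least power of two that is at least $10\Delta_t$. For each color $s$, run Proposition 5, where the parts are the nonempty sets of color-$s$ vertices of the small pieces. Restart whenever $Q$ changes.

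A small piece with home server $s$ is labelled by the bundle of its color-$s$ part. If that part is not bundled, the piece is pinned at $s$. A small piece with an auxiliary home is a unit named after that location. By Lemma 1, each unit has at most $4\kappa=K/2$ vertices.

If all parts of color $s$ are bundled, only large pieces are pinned at $s$. Otherwise at most $k-Q$ vertices of color $s$ are pinned there. Vertices of other colors contribute at most $5\Delta_t$ in large pieces and at most $5\Delta_t$ in small pieces. So the labelling is admissible.

Relabelling the small pieces with auxiliary homes at the start of the phase costs $O(\Delta)$. Otherwise a small piece that stays small changes its label only if it is transferred or its home-color part changes its bundle. That part is more than a quarter of the piece. The values of $Q$ sum to $O(\Delta)$, so these changes cost $O(\Delta\log k+\ell\Delta(h+g\Lambda))$. Since $h=O(\log k)$, Lemma 2 completes the proof. ∎

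## 4 Randomized Online Partition

We now remove the factor $\ell$.

**Theorem 6.** *There is a randomized $O(g\log^6n)$-competitive algorithm.*

Each location follows a *plan*, which predicts the sizes of the pieces that will leave and arrive. Plans do not name the other end of a transfer, so they interact only through one linear constraint of small dimension (Section 4.1). Section 4.2 turns plans into labels, and Section 4.3 chooses the plans online.

### 4.1 Plans

Let $J=\lfloor K/2\rfloor$. In this section a piece is *small* if it has at most $J$ vertices, and *large* otherwise.

Put $\delta=(J+1)/(2k(1+\log k))$. The *types* are the positive integers $\lfloor(1+\delta)^i\rfloor\le2k$. There are $d=O(g\log^2k)$ of them. Rounding an integer up to a type multiplies it by at most $1+\delta$.

Each piece has a *padded size* $\omega$. It is $1$ for singletons and adds up under joins. When a large piece is transferred, its padded size is rounded up to a type, called the type of the transfer. Even with $1+\log k$ transfers per vertex, $\omega(p)<(1+(J+1)/k)|p|$. Hence
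$$|p|\le\omega(p)\le\min\{2|p|,\,k+J\}.\tag{2}$$

A large piece *enters* a location by *arrival*, when it is transferred there, or by *birth*, when two small pieces are joined there. If $J=0$, the singletons are born at time $0$. By Lemma 1, a location has at most $M=\lceil4k(2+\log k)/(J+1)\rceil=O(g\log k)$ entries, even with one extra transfer per vertex.

A *plan* for location $s$ consists of the following.

- A *base* box, of capacity $k+J$ if $s$ is a server and $0$ otherwise, and at most $M$ further boxes whose capacities are types.
- For each $i\le M$, a box for the $i$-th entry and a prediction, which is either "birth" or "arrival of type $\tau$". A predicted arrival is a *slot* of type $\tau$ in that box. A slot in a non-base box must have a type smaller than the capacity of the box.
- An integer *weight* $w\le2n^2$, either $0$ or larger than $J$. It is at least the total capacity of the non-base boxes plus the total type of the slots.

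The unique plan of weight $0$ is called *idle*. Each location has $\exp(O(M\log n))$ plans.

An entering piece is put into its box, and it stays there when it absorbs small pieces. An arrival closes its slot. The *content* of a box is the total padded size of its pieces plus the total type of its open slots. A plan is *alive* as long as all of the following have held.

1. Every entry agrees with its prediction and goes to an open box.
2. Large pieces are joined only within a box.
3. A large piece that is transferred away is the only piece of a non-base box with no open slot, whose capacity is the type of the transfer. This box is then closed.
4. No content exceeds the capacity of its box.
5. At most $k+J+w$ vertices have home $s$.

The *signature* of a plan is the vector in $\mathbb Z^d$ that counts, for each type, the non-base boxes minus the slots. Its $1$-norm is at most $w$. A *tuple* consists of one plan per location. It is *balanced* if its signatures sum to zero, and its weight is the sum of the weights.

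**Lemma 7.** *Some balanced tuple of weight $O(\Delta\log k)$ stays alive on the whole input.*

*Proof.* Fix an optimal final assignment $\pi$. Append to the input a transfer of each stray final component to its server under $\pi$. By Lemma 1, all transfers together have size at most $4\Delta(1+\log k)$.

At location $s$, create a box for each large piece that is transferred away, with the type of the transfer as its capacity. Predict every entry correctly. Send it to the box of the next outgoing transfer containing it, or to the base if there is none. Unused entries are births into the base.

The entries of one box are disjoint and end up in one piece. This is the transferred piece or, for a base, the component that $\pi$ puts on $s$. With (2), this gives conditions 1–4. An arrival into a non-base box is at once joined with another piece, so its type is below the capacity.

Let $T_s$ be the total size of all transfers into and out of $s$. If $T_s\le J$, the plan has no slots and no further boxes, and we give it weight $0$. Otherwise we give it weight $2T_s$, which suffices by (2). Condition 5 holds because at most $k+T_s$ vertices have home $s$.

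Each large transfer contributes one box and one slot of the same type, so the tuple is balanced. ∎

### 4.2 From Plans to Labels

A *planner* starts with the idle tuple. On seeing an event, it chooses a balanced tuple that is alive after this event. It pays two kinds of cost.

- Replacing a plan of weight $w$ by another plan of weight $w'$ costs $w+w'$.
- A join at a location whose plan is not idle has a *service cost*. This is $|p|$ if $p$ is small, plus $|q|$ if $q$ is small and $p\cup q$ is large.

A vertex contributes to service costs at most $1+\log k$ times. By Lemma 1, a fixed plan of weight $w>J$ therefore has total service cost at most
$$4k(1+\log k)=O(wg\log k).\tag{3}$$

**Lemma 8.** *A planner with cost $C$ yields an online algorithm with $O(C+\Delta\log k)$ moves.*

*Proof.* We construct labels and apply Lemma 2. For each event we first switch to the new tuple and then process the event.

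*Large pieces.* Each large transfer closes one box and one slot of equal type. So in a balanced alive tuple we can match the open non-base boxes perfectly to the open slots, type by type. Think of each box as lying inside its slot. Capacities strictly increase outwards until a base is reached, so every box lies in a unique base. We pin its pieces at the server of that base.

By condition 4 and induction, a box together with everything nested inside it holds at most its capacity in vertices. So auxiliary bases hold nothing, and each server gets at most $k+J$ vertices of large pieces.

When plans change, we keep the matched pairs whose two locations are unchanged and rematch the rest. A piece can change its server only if, before or after the change, it is nested in a non-base box or a slot of a changed plan. The switching cost pays for these pieces.

At a large transfer of type $\tau$, we exchange partners if necessary, so that the box of the piece is matched to the slot where it arrives. This relabels at most $2\tau$ vertices. Then the box and the slot close together. By (2) and Lemma 1, all transfers cost $O(\Delta\log k)$. Joining two large pieces is free.

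*Small pieces.* A small piece with an auxiliary home is a unit named after that location. A small piece with home server $s$ is either pinned at $s$ or *loose*, meaning that it is a unit of its own. A small piece transferred to $s$ is pinned, and a small union $p\cup q$ takes the label of $q$.

Let $w$ be the weight of the plan at $s$. When this plan changes, we pin all small pieces with home $s$. While fewer than $2w$ of their vertices are loose and one of them is pinned, we make it loose.

If no small piece is pinned at $s$, then $s$ labels at most $k+J$ vertices. Otherwise $2w$ of the at most $k+J+w$ vertices with home $s$ are loose. The vertices with other homes pinned at $s$ lie in slots of its base, so there are at most $w$ of them. Again $s$ labels at most $k+J$ vertices, and the labelling is admissible.

A join under an idle plan changes no label. Any other join changes at most as many labels as its service cost. While one plan is in force, the loosening rule relabels at most $3w$ vertices, plus the number that stopped being loose through joins and transfers. Pinning at the next plan change costs at most the number of vertices that became loose. All these terms are covered. ∎

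### 4.3 Choosing the Plans

The next lemma is the combiner of Blum and Burch [8], with the coupling of [10]. We include the proof because we need infinite costs.

**Lemma 9.** *In each step, $N$ experts announce costs in $[0,\infty]$. We then choose an expert and pay its cost, plus $D>0$ if our choice changed. For $0<\eta\le1$, there is a randomized rule whose expected cost so far is always at most $(1+\eta)C+(2D\ln N)/\eta$, where $C<\infty$ is the least total cost of an expert so far.*

*Proof.* Let $\beta=\eta/D$. Let $c_t(i)$ and $C_t(i)$ be the current and the total cost of expert $i$. Put $Z_t=\sum_ie^{-\beta C_t(i)}$ and $\mu_t(i)=e^{-\beta C_t(i)}/Z_t$.

Start with a uniformly random expert. Keep the current expert $i$ with probability $e^{-\beta c_t(i)}$, and otherwise resample from $\mu_t$. By induction our choice has distribution $\mu_t$.

We resample with probability $1-Z_t/Z_{t-1}\le\ln(Z_{t-1}/Z_t)$. By Jensen's inequality, $Z_{t-1}/Z_t\ge\mathbb E_{\mu_t}e^{\beta c_t}\ge e^{\beta\mathbb E_{\mu_t}c_t}$. So the total expected cost is at most
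$$(D+1/\beta)\ln(Z_0/Z_t)\le(D+1/\beta)(\ln N+\beta C).\qquad∎$$

**Lemma 10.** *Let $0\le W\le\operatorname{poly}(n)$ be an integer. One can maintain a balanced alive tuple of weight at most $W$, for as long as one exists, at expected cost $O(Wg\log^5n)$.*

*Proof.* Arrange the locations as the leaves of a binary tree with $H=O(\log n)$ levels. For a node $u$, a vector $z$ and an integer budget $b\le W$, we define a procedure $A(u,z,b)$. It maintains alive plans below $u$ with total signature $z$ and total weight at most $b$. Once no such plans exist, its cost is infinite.

For $b=0$ only idle plans are possible. For $b>0$ we apply Lemma 9 with $D=2b$, $\eta=1/H$ and fresh randomness, to the following experts.

- At a leaf, the experts are the plans with signature $z$ and weight at most $b$. A plan announces its service cost, or $\infty$ once it is no longer alive.
- At a node with children $u_1,u_2$, there is an expert for each split $z=z_1+z_2$, $b=b_1+b_2$ with $\|z_1\|_1\le b$. It runs $A(u_1,z_1,b_1)$ and $A(u_2,z_2,b_2)$ and announces the sum of their costs.

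In both cases the logarithm of the number of experts is at most $L=O((M+d)\log n)=O(g\log^3n)$.

Fix a balanced tuple of weight at most $W$ that stays alive longest. Let $z_u$ be its signature below $u$. Split $W$ down the tree into budgets $b_u$ that cover its weight below each $u$. Let $T(u)$ be the expected cost of $A(u,z_u,b_u)$ while this tuple is alive. Lemma 9, applied conditionally on the randomness of the experts, gives
$$T(u)\le(1+1/H)\big(T(u_1)+T(u_2)\big)+4b_uLH.$$
At a leaf the same holds with the service cost of the fixed plan in place of $T(u_1)+T(u_2)$. The budgets on each level sum to at most $W$. With (3), the cost at the root is $O(Wg\log k+WLH^2)$. ∎

### 4.4 Assembling the Algorithm: Theorem 6

*Proof of Theorem 6.* Simulate Lemma 10 from time $0$ for $W=0,1,2,4,\dots$, and follow the smallest $W$ for which a balanced alive tuple of weight at most $W$ exists. By Lemma 7, the budgets used sum to $O(\Delta\log k)$. Changing over to budget $W$ costs at most $2W$. This planner has expected cost $O(\Delta g\log^6n)$, and Lemma 8 applies. ∎

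## 5 Lower Bounds

### 5.1 Deterministic Algorithms

**Theorem 11.** *If $g\ge32$, every deterministic algorithm has ratio $\Omega(\ell\log k+\ell g+g\Lambda)$.*

The theorem follows from the next two lemmas. Let $B$ be the power of two in $[4(K+1),8(K+1))$, and let $t=\lfloor k/(4B)\rfloor\ge1$. Then $t=\Theta(g)$. Both constructions first build $\ell$ big pieces, called *cores*, no two of which fit on one server.

**Lemma 12.** *The ratio is $\Omega(\ell\log k+\ell g)$.*

*Proof.* In each color set aside $t$ *batches* of $B$ vertices. The other vertices form the core of that color, except that $B/2$ vertices of color 2 join core 1 instead. Apart from its core, the server of core 1 has room for at most $tB-B/4$ vertices. Every other server has room for at most $(t+1)B-B/4$.

Assign each batch to a server holding the largest share of it. Then the server of core 1 gets at least $t$ batches, or another server gets at least $t+1$. So there is always a batch with at least $B/(4t+4)$ vertices outside its assigned server. The adversary repeatedly treats such a batch, following one of two strategies.

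In the first strategy, the pieces of a batch have equal size, and the adversary merges them all in pairs. It starts with a maximal set of pairs that lie on different servers, which forces at least $B/(8t+8)$ moves. A batch becomes a single piece after $\log B$ such treatments.

In the second strategy, the adversary merges two pieces of the batch that lie on different servers. After $B/4$ such merges in a batch, it merges the whole batch.

Both strategies stop when exactly one batch is not a single piece. That batch can still be halved. Offline, we put its halves on servers 1 and 2. If its color is not 1, we replace it on its own server by a batch of color 1. So $\Delta\le3B$.

The two strategies force $\Omega(\ell B\log B)$ and $\Omega(\ell tB)$ moves. Finally, $\log k\le\log B+\log g$. ∎

**Lemma 13.** *The ratio is $\Omega(g\Lambda)$.*

*Proof.* We may assume that $g$ and $h$ exceed a large constant, since otherwise Lemma 12 suffices.

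*Setup.* Merge each color other than 1 and 2 into a core. Core 2 consists of $k-B$ vertices of color 2. Core 1 consists of the other $B$ vertices of color 2 and all but $tB$ vertices of color 1. The remaining $tB$ vertices are the *sand*.

We measure *mass* in units of $B$ vertices. Sand that is not on the server of core 1 is *displaced*. The displaced mass is always at least $3/4$, and no server holds more than $5/4$ of it. Put
$$H=\lfloor\tfrac12\log B\rfloor,\quad\delta=2^H/B\le2^{-H},\quad L=\sqrt{H\ln H},\quad R=H/L,\quad\eta=H^{-1/4}.$$
Then $L=\Theta(\Lambda)$ and $\eta L+1\le R$.

Sand pieces will have sizes $2^x$, and we call $x$ the *level*. Pieces that reach level $H$ are merged into core 1. Any set of pieces of level at most $x$, with mass a multiple of $\delta$, can be merged into pieces of level $x$. We call this *raising* the set to $x$.

Suppose the set contains two subsets of mass $a$, a multiple of $\delta$, that lie below level $x$ and on disjoint sets of servers. Raising both to $x-1$ and merging them pairwise forces the algorithm to move mass $a$.

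*Groups.* A *pool* is the sand of one occupied level. Its mass is always a multiple of $2\delta$. Some pools, including the lowest, are *bases*. A *group* consists of a base and the pools between it and the next base.

For a group, let $\beta$ be the level of its base and $\tau$ the level of its highest pool. Let $\beta^+$ be the next base level, or $H$ if there is none. Let $\beta^-$ be the previous base level, or $\beta$ if there is none. Let $m(x)$ be the mass of the group at levels at least $x$. Between rounds, every group has mass at least $5$ and satisfies
$$(\tau-x+1)/L\le m(x)\le\eta\qquad\text{for }\beta<x\le\tau.\tag{4}$$
A round consists of an attack followed by repairs.

*Attack.* A pool is *exposed* if its displaced mass is at least $\delta$. If the lowest exposed pool of some group is not its highest pool, we attack it with $a=\delta$. The target level is that of the next pool.

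Otherwise the highest pools hold displaced mass at least $3/4-H\delta$. For each group, let $a$ be $(\beta^+-\beta^-)/(5H)$ rounded up to a multiple of $\delta$. These numbers sum to at most $2/5+H\delta$, so some highest pool has displaced mass at least $a$. We attack it with target level $\tau+1$. This attack is an *advance* if $\tau+1<\beta^+$, and an *overflow* if $\tau+1=\beta^+$.

If the attacked pool is a base, it has mass at least $4$ and displaced mass at least $a$. So it contains two subsets of mass $a$ on disjoint sets of servers, and we raise these to the target.

If it is not a base, we raise mass $2a$ of it, or all of it if it has less, including displaced mass $a$. We also raise the topmost mass $2a$ below it. The lower pools of the group are not exposed, so at least half of this second set is not displaced.

Either way the algorithm moves mass $a$. Let $P$ be the sum of $a$ over all rounds.

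*Repairs.* To *feed* level $x$ from a group, we raise mass $9$ of its base to $x$ if the base has mass at least $18$. Otherwise we raise all mass of the group below $x$ to $x$. We apply the following rules, in order, to the attacked group.

- **R1.** If the lower bound in (4) fails, take the least failing $x$ and raise the group's mass at levels at least $x$ to $\beta^+$.
- **R2.** While $m(\beta+1)>\eta$, feed the lowest pool above the base from this group, declare that pool a base, and continue with its group.
- **R3.** If the attack was an overflow, $\beta-\beta^->R$, and the group has mass below $9$, raise the whole group to $\beta^+$.
- **R4.** If R3 did not apply and the group has mass below $5$, feed level $\beta$ from the previous group. If there is none, raise the whole group to $\beta^+$.

R1 restores the lower bound in (4), because the mass it removes is less than $1/L$ times the decrease of $\tau$. R2 restores the upper bound. The attack and R1 remove mass at most $\eta+4a\le1$ from the group. So every group produced by a split in R2, or enlarged by R3 or R4, has mass at least $9$.

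We stop once the sand has mass at most $100$. Its mass is then still at least $1$, and some of its pieces have mass exactly $1$. Hence $\Delta\le2B$.

*Accounting.* The *distance* of an application of R2, R3 or R4 is the number of levels by which it raises mass from a base. Let $Z_2,Z_3,Z_4$ be the total distances. We use four nonnegative potentials, each a sum over the groups.

(i) Let $\Phi_1=\sum\sum_{\beta<x\le\tau}\max\{0,\ln(Lm(x))\}$. Overflows and repairs do not increase it. Consider any other attack, on level $x_0$.

For an advance, the new level contributes at most $4aL$. For an attack aimed at the next pool, the crossed levels above $x_0$ all have the value $m(x_0+1)$. By (4) there are at most $Lm(x_0+1)$ of them, so they also gain at most $4aL$.

A level $x\le x_0$ crossed by raised mass had $m(x_0)\le m(x)\le3m(x_0)$. By (4) there are at most $3Lm(x_0)$ such levels, so they gain at most $6aL$.

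An application of R2 with distance $z$ deletes $z$ terms, each at least $\ln(\eta L)\ge\frac14\ln H$. Thus $Z_2\le40PL/\ln H=40RP$.

(ii) Let $\Phi_2=\sum\min\{\beta^+-\beta,R\}$. It starts at $R$. Only R2 increases it, by at most its distance. R3 decreases it by its distance, because that distance is at most $\eta L+1\le R$ and the gap below exceeds $R$. Thus $Z_3\le Z_2+R$.

(iii) Let $\Phi_3=\sum d\cdot(\beta-\beta^-)$, where $d=\max\{0,\,8+(\tau-\beta)/L-\text{mass of the group}\}$. Always $d\le5$, and $d=0$ if the mass is at least $9$.

An advance adds at most $(\beta-\beta^-)/L\le5aR$. An overflow with $\beta-\beta^-\le R$ adds at most $4aR$. After any other overflow, the group ends the round with $d=0$ or disappears. R1 does not increase $d$, and R2 adds at most five times its distance. A group that absorbs another has $d=0$.

A feed in R4 lowers $\Phi_3$ by at least three times its distance. The other case of R4 raises the lowest base, so its distances sum to at most $H$. Thus $Z_4=O(RP+H)$.

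(iv) Let $\Phi_4=\sum(\tau-\beta)(\beta^+-\beta)/L$. An advance adds at most $5aR$. Rules R2–R4 add at most their distance. When R1 raises mass $\mu$, it lowers $\Phi_4$ by at least $\mu(\beta^+-\beta)$. So these products sum to $O(RP+H)$.

Finally, give each unit of sand the base level of its group as its *score*, or $H$ once it is in the core. The total score starts at $0$ and ends at no less than $(t-100)H$. An overflow adds at most $4aR$, and R1 adds $\mu(\beta^+-\beta)$. Rules R2–R4 add at most $20$ times their distance. Other attacks add nothing.

Therefore $(t-100)H=O(RP+H)$, which gives $P=\Omega(tL)$. The algorithm makes $\Omega(Bg\Lambda)$ moves, while $\Delta\le2B$. ∎

### 5.2 Randomized Algorithms

**Theorem 14.** *Let $g\ge32$ and $Z=\min\{\ell,g\}$. Every randomized algorithm has ratio at least $Z\cdot2^{-O(\sqrt{\log Z})}$.*

We build pieces whose feasible packings form an error-correcting code, and then reveal a random codeword bit by bit.

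*Proof.* We may assume that $Z$ is large. Let $D=\lceil\sqrt{\log Z}\rceil$, $X=\{0,\dots,M-1\}^D$ and $m=M^D$, with $M$ chosen below.

*The code.* Take permutations $\pi_1,\dots,\pi_{20}$ of $X$. Join a left and a right copy of $X$ by the edges $(x,\pi_j(x))$, and give such an edge the value $j$.

For random permutations, the probability that some $s$ left and $s$ right nodes span $3s$ edges is at most
$$\binom ms^2\binom{20s}{3s}\Big(\frac sm\Big)^{3s}\le\Big(\frac{cs}m\Big)^s$$
for an absolute constant $c$. The sum over $1\le s\le m/(3c)$ is below one. So we can fix permutations such that every nonempty edge set whose nonzero degrees are all at least $3$ has $\Omega(m)$ edges.

For an edge set $\xi$, let $s_u\in\{0,\dots,210\}$ be the total value of its edges at node $u$. Some vector $(s_u)$ is shared by a family $\mathcal C$ of at least $2^{20m}/211^{2m}\ge2^{4m}$ edge sets. The values at a node are distinct and positive, so two members of $\mathcal C$ cannot differ in exactly one or two edges at a node. Hence distinct members differ in $\Omega(m)$ edges.

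*Links.* Let $T=2D-1$ and $(i_1,\dots,i_T)=(1,\dots,D,\dots,1)$, and put $i_{T+1}=1$. By the theorem of Beneš [5], every permutation of $X$ is a product of $T$ permutations, the $t$-th of which changes only coordinate $i_t$.

Let $x=x^0,\dots,x^T=\pi_j(x)$ be the resulting trajectory. Replace the edge by a path of *links* named $(j,t,x^t)$ for $0\le t\le T$. These names are distinct. The inner nodes of the paths are *relays*.

Link $(j,t,x)$ gets a *light* item ($b=0$) and a *heavy* item ($b=1$), with vectors
$$\big(1,\ \mathbf e_{j,t},\ x,\ \|x\|^2,\ x_{i_{t+1}}\mathbf e_{t\bmod2},\ jb\big).$$
Here $\mathbf e_{j,t}$ and $\mathbf e_{t\bmod2}$ are unit vectors in dimensions $20(T+1)$ and $2$. The *target* of a node is the sum of the light items of its links, with the last coordinate replaced as follows. It is $s_u$ at a left node $u$, it is $210-s_u$ at a right node $u$, and it is $j$ at a relay on an edge of value $j$.

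Suppose a set of items sums to the target of a node. We claim that it has exactly one item from each link at this node. The second block of coordinates fixes the pairs $(j,t)$.

At a left or right node $u$, the positions satisfy $\sum x=20u$ and $\sum\|x\|^2=20\|u\|^2$. So $\sum\|x-u\|^2=0$.

At a relay between $(j,t-1,x)$ and $(j,t,x')$, the positions $y,y'$ of the two items satisfy
$$y+y'=x+x',\qquad\|y\|^2+\|y'\|^2=\|x\|^2+\|x'\|^2,\qquad y_{i_t}=x_{i_t}.$$
So $y-y'$ and $x-x'$ have the same norm and the same coordinate $i_t$. The other coordinates of $x-x'$ vanish, which forces $y=x$ and $y'=x'$. This proves the claim.

Each relay takes exactly one heavy item, so all heavy items of a path go in the same direction. Let $\xi$ be the set of edges whose heavy items go left. In this way, the distributions of the items that meet all targets correspond exactly to the members of $\mathcal C$.

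*Sizes.* Read vectors as mixed-radix integers, with the first coordinate most significant. Every other coordinate has radix one more than $20$ times its largest value on an item. The first coordinate then has place value $\Pi=2^{O(D)}M^{D+4}$. Items lie in $[\Pi,2\Pi)$ and targets are below $21\Pi$. So a set of items that sums to a target as an integer has at most $20$ members, produces no carry, and sums to the target as a vector.

Let $M$ be maximal with $21\Pi\le g/4$ and $2m+20mT\le\ell$. Then $m=Z\cdot2^{-O(\sqrt{\log Z})}$.

An item becomes a piece whose size is $K+1$ times its integer. A node becomes a core whose size is $k$ minus $K+1$ times its target. Unused servers get cores of size $k$. The initial assignment corresponds to a fixed member of $\mathcal C$, and the adversary first builds all these pieces.

Cores have at least $3k/4$ vertices, so every server holds exactly one. The items next to a core sum to at most its target, since any excess would be at least $K+1$ vertices. The totals agree, so all targets are met exactly. Thus the algorithm always holds a member of $\mathcal C$.

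*The input.* Choose $\xi\in\mathcal C$ uniformly. For each of the $20m$ edges in a fixed order, merge the core of its left end with the item of its first link that $\xi$ assigns to that end. Then complete the components according to $\xi$. Offline only items need to move, so $\Delta=O(mD\Pi(K+1))$.

Fix a deterministic algorithm. Let $p_i$ be the probability that it is wrong about edge $i$ just before that edge is revealed, and let $\bar p$ be the average. With $H_2$ the binary entropy, Fano's inequality and concavity give
$$4m\le\log|\mathcal C|\le\sum_iH_2(p_i)\le20m\,H_2(\bar p).$$
So the algorithm changes its member of $\mathcal C$ an expected $\Omega(m)$ times.

Each change gives $\Omega(m)$ items a new core. For each of them, the item or its new core moves, and a core receives at most $20$ items. Each change therefore costs $\Omega(m\Pi(K+1))$. By Yao's principle the ratio is $\Omega(m/D)$. ∎

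## 6 Sample Application: Repartitioning with Arbitrary Requests

In the model of Avin et al. [1], requests are arbitrary pairs of vertices, and the offline algorithm may also migrate. We consider unit costs for a move and for a request between different servers. As usual in that model, the competitive ratio allows an additive constant.

Without augmentation, the ratios $O(k^2\ell^2)$ [1] and $2^{O(k)}\ell$ [6] are known. Randomization gives a ratio that is both polynomial in $k$ and nearly linear in $\ell$.

**Theorem 15.** *There is a randomized $O(k^2\ell\log^6n)$-competitive algorithm for this model without augmentation.*

*Proof.* As in [1], divide the input into phases. A phase ends with the first request after which its requests admit no perfect assignment. The offline algorithm pays at least one per complete phase.

In each phase, run Theorem 6 with $\varepsilon=0$ from the current assignment, omitting the closing request. Here $g=k$ and $\Delta\le n$, so the expected number of moves is $O(kn\log^6n)$. Every request that costs communication, except the closing one, forces a move. ∎

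## 7 Related Work

The closest papers are [12], which introduced the problem, and its successor [11]. Majority voting and rebalancing to a cheapest assignment come from [12]. Treating small and large pieces separately and rounding sizes to types follow [11], which builds on Hochbaum and Shmoys [13]. The algorithms of [11] run in polynomial time for constant $\varepsilon$. They rely on the sensitivity of a configuration integer program, which we avoid. Lemma 12 adapts the adversaries of [11, 12, 14] to general $\varepsilon$.

Räcke, Schmid and Zabrodin [15] study a learning model in which the offline algorithm may split components. For arbitrary requests, Rajaraman and Wasim [16] obtain the ratio $O(k\ell\log k)$ with constant $\varepsilon$. For two servers without augmentation, Bienkowski and Schmid [7] obtain the randomized ratio $\tilde O(n^{7/4})$, which is better than Theorem 15 in that case. Basiak et al. [3] treat two servers with requests on a ring.

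Several of our tools come from other areas. Combining algorithms recursively along a tree is a standard approach to metrical task systems [2, 8]. The family $\mathcal C$ is an expander code in the style of Sipser and Spielman [17]. The sum-of-squares coordinate is Behrend's device [4]. Encoding a sparse constraint system digit by digit, with job sizes of nearly linear magnitude, follows Chen, Jansen and Zhang [9], who used it to bound the running time of scheduling algorithms from below.

## 8 Conclusion

We determined the deterministic ratio for any fixed number of servers, and the optimal exponent of $1/\varepsilon$ for randomized algorithms. Three questions remain.

1. Can a deterministic algorithm use many servers to bring the term $\ell g\Lambda$ closer to $\ell g$?
2. Is the randomized ratio $\operatorname{poly}(1/\varepsilon)\cdot\log n$? This is the part of the question of [11] that we leave open.
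3. What is the randomized ratio when $\ell$ is much smaller than $1/\varepsilon$?
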